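\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\begin{document}

\title[The Lu--Zhang cone theorem by counting sections]
{The Lu--Zhang cone theorem and hyperbolicity by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective variety and $D$ a reduced divisor such that
$(X,D)$ has mild singularities. Lu and Zhang proved that each
$(K_X+D)$-negative extremal ray is spanned by a rational curve which lies in a
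stratum of $D$ and meets the boundary of that stratum at most once. We prove
their theorem in its full generality by showing that the curve supplied by the
ordinary cone theorem on a minimal stratum already has this property. The
reason is that a line bundle of degree zero on a curve has at most one
independent section. For smooth $X$ and simple normal crossing $D$, the proof
rests on Mori's original cone theorem and Kodaira vanishing, and uses neither
contractions nor singular varieties. The same count gives their ampleness
criterion for such pairs.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology, which is that of Lu and Zhang \cite{LZ}.
Varieties and curves are irreducible, reduced and defined over $\C$.

Let $X$ be a normal projective variety and $D=\sum_{i=1}^s D_i$ a reduced
divisor, written as the sum of a collection $\SD=\{D_i\}$ of reduced Cartier
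divisors. The pair $(X,D)$ is {\it log smooth} if $X$ is smooth and $D$ has
simple normal crossings. For statements about log smooth pairs, the $D_i$ are
the irreducible components of $D$. Each partition $\{1,\dots,s\}=I\sqcup J$
gives a {\it stratum} and an {\it open stratum}
$$X_I=\bigcap_{i\in I}D_i, \qquad
X_I^{\circ}=X_I\setminus\bigcup_{j\in J}D_j \qquad (X_{\emptyset}=X).$$
The pair is {\it Mori hyperbolic} (resp.\ {\it Brody hyperbolic}) if all
algebraic (resp.\ holomorphic) maps from $\C$ to the open strata are constant.
A rational curve $\ell\subseteq X_I$ is {\it $\SD$-rational} if the
normalization of $\ell\cap X_I^{\circ}$ contains $\C$, and is a
{\it $\SD$-algebraic $1$-torus} if this normalization is $\C^*$. A closed
subvariety of $X$ is {\it $\SD$-compact} if it lies in an open stratum. A
{\it $\SD$-torus} is a $\SD$-compact abelian variety of positive dimension.

The main theorem of \cite{LZ} is a geometric form of the cone theorem. For log
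smooth pairs it reads as follows; see \cite[Theorem 1.2]{LZ}, where the bound
is $2n$.

\begin{theorem}\label{smoothcone}
Let $(X,D)$ be a log smooth projective pair of dimension $n$. There are at most
countably many $\SD$-rational curves $\ell_i$, each spanning an extremal ray,
such that
$$\NE(X)=\NE(X)_{K_X+D\ge0}+\sum_i\R_{\ge0}[\ell_i].$$
They satisfy $1\le-(K_X+D).\ell_i\le n+1$, and $-(K_X+D).\ell_i=1$ unless
$\ell_i$ is $\SD$-compact. Hence $K_X+D$ is nef whenever $(X,D)$ is Mori
hyperbolic.
\end{theorem}

Its companion is the ampleness criterion \cite[Theorem 1.3]{LZ}.

\begin{theorem}\label{smoothample}
Let $(X,D)$ be a log smooth projective pair of dimension $n$. Assume that $D$
has $n-2$ or more components, and that $n-3$ or more of them are ample. Then
one of the following holds.
\begin{itemize}
\item[(1)] $K_X+D$ is ample.
\item[(2)] $(K_X+D).\ell\le0$ for a $\SD$-rational curve or $\SD$-algebraic
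$1$-torus $\ell$.
\item[(3)] $(K_X+D)_{|T}\sim_{\Q}0$ for a $\SD$-torus $T$ of dimension at most
two.
\end{itemize}
Hence $K_X+D$ is ample if $(X,D)$ is moreover Brody hyperbolic.
\end{theorem}

We prove both results in more general forms, Theorems \ref{cone} and
\ref{ample}. The first of these is the full singular statement
\cite[Theorem 3.1]{LZ}. The singular ampleness criteria and the
pseudo-effectivity criterion of \cite{LZ} are not treated here.

Several proofs of the geometric cone theorem are known. Lu and Zhang start from
the cone and contraction theorems for the pair with its boundary. They show
that the contraction can be assumed to have one-dimensional fibres on its
exceptional locus. They then find a new curve by Kawamata's theorem \cite{Ka},
which covers that locus by rational curves of degree at most twice the fibre
dimension. McQuillan and Pacienza \cite{MP} treat log smooth pairs and stacks,
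in any characteristic, by a logarithmic bend-and-break. Svaldi \cite{Sv},
Fujino \cite{Fu} and Fujino--Hashizume \cite{FH} reach log canonical and worse
singularities, using contractions and dlt modifications. Recently Chen and
Tseng \cite{CT} used weighted jets to construct affine lines through general
points of a $(K_X+D)$-negative curve not contained in $D$. This stronger result
also implies the nefness criterion for log smooth pairs.

The present proof turns on Lemma \ref{count}, which bounds the intersection
number of a curve with the boundary by the number of sections of a line bundle
of degree zero. It replaces the contraction, the study of the exceptional locus
and Kawamata's covering family. The classical cone theorem is applied just
once, on a stratum and {\it without} the boundary that $D$ induces there. For
Theorem \ref{smoothcone} this means that Mori's theorem for smooth varieties
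\cite{Mo} and Kodaira vanishing suffice, and the cone theorem for $K_X+D$ is a
conclusion rather than an input.

Two of the ideas are borrowed. The passage to a minimal stratum is the
induction of \cite{LZ} carried out in one step, as in \cite[Remark 1.7]{Fu}.
Lifting sections from a divisor by a vanishing theorem is the mechanism behind
the horizontal slicing of Andreatta--Wi\'sniewski \cite{AW} and the
Shokurov--Koll\'ar connectedness theorem \cite[Theorem 17.4]{Ko92}. The use of
connectedness in \cite{Sv} and \cite{Fu} is the closest precedent for Lemma
\ref{count}. The lemma can be viewed as a version of it which counts
multiplicities and needs no morphism.

\section{Preliminary results}\label{prelim}

Our conventions, including those on Kawamata log terminal (klt) and divisorial
log terminal (dlt) pairs, follow \cite{KM}. Everything in this section is
standard.

\begin{setup}\label{convex}
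{\it Convexity.} Let $W$ be a projective variety. By Kleiman's criterion, a
$\Q$-Cartier divisor is ample if and only if it is positive on
$\NE(W)\setminus\{0\}$, and an ample $H$ cuts out a compact base $\{H=1\}$ of
$\NE(W)$. Consequently $\NE(W)$ and its closed faces are generated by extremal
rays, and finite sums of closed convex subcones are closed. For a subvariety
$G\subseteq W$, the map $\NE(G)\to\NE(W)$ kills no nonzero class and has closed
image.

If $B$ is an effective Cartier divisor on $W$, then
\begin{equation}\label{split}
\NE(W)=\NE(W)_{B\ge0}+\sum_G\operatorname{Im}\bigl(\NE(G)\to\NE(W)\bigr),
\end{equation}
where $G$ runs over the irreducible components of $B$. Indeed, the right side
is a closed convex cone containing the class of every curve.
\end{setup}

\begin{theorem}[Classical cone and vanishing theorems]\label{classical}
Let $(W,\Theta)$ be a projective dlt pair.
\begin{itemize}
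\item[(1)] A $(K_W+\Theta)$-negative extremal ray $\rho$ of $\NE(W)$ is spanned
by a rational curve $\ell$ with $-(K_W+\Theta).\ell\le2\dim W$. Moreover
$\rho=\NE(W)\cap L^{\perp}$ for some nef Cartier divisor $L$.
\item[(2)] If $M$ is Cartier and $M-(K_W+\Theta)$ is ample, then $H^1(W,M)=0$.
\end{itemize}
\end{theorem}

For $W$ smooth and $\Theta=0$, part (1) is Mori's theorem \cite{Mo},
\cite[Theorem 1.24]{KM}, which has the bound $\dim W+1$, and part (2) is
Kodaira vanishing. For klt pairs see \cite[Theorem 3.7]{KM} and
\cite[Theorem 1-2-5]{KMM}. The appendix recalls how the divisor $L$ and the dlt
case are read off from these references.

\begin{setup}\label{adj}
{\it Adjunction.} Let $D=\sum D_i$ be as in the introduction, and let
$\Gamma\ge0$ be a $\Q$-divisor with $(X,D+\Gamma)$ dlt. By a {\it centre} we
mean $X$, or an irreducible component of an intersection of irreducible
components of $D$. For a centre $W$, put
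$$I=\{i\mid W\subseteq D_i\},\qquad
B=\Bigl(\sum_{j\notin I}D_j\Bigr)_{|W}.$$
We call the effective Cartier divisor $B$ the {\it boundary} of $W$. Its
irreducible components are again centres, and there is a dlt pair $(W,\Theta)$
with
\begin{equation}\label{adjeq}
(K_X+D+\Gamma)_{|W}\sim_{\Q}K_W+\Theta+B.
\end{equation}

If $(X,D)$ is log smooth and $\Gamma=0$, this is the usual adjunction formula,
with $(W,B)$ log smooth and $\Theta=0$. In general we use
\cite[Theorems 4.16 and 4.19]{Ko13}: if $(X,\Delta)$ is dlt, then each
component $W$ of an intersection of $t$ distinct components of
$\lfloor\Delta\rfloor$ is normal of codimension $t$, and
$(K_X+\Delta)_{|W}\sim_{\Q}K_W+\Theta$ with $(W,\Theta)$ dlt. The codimension
statement for $\Delta=D+\Gamma$ shows that the components of $B$ are centres.
To get \eqref{adjeq}, take $\Delta=\sum_{i\in I}D_i+\Gamma$. This is dlt
because removing an effective Cartier divisor does not lower discrepancies.
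\end{setup}

\section{Main results in general form}\label{statement}

The next theorem is \cite[Theorem 3.1]{LZ}. There the last bound is stated as
$<2$, although the argument given there also yields $\le1$.

\begin{theorem}\label{cone}
Let $(X,D+\Gamma)$ be a projective dlt pair of dimension $n$. Here $\Gamma$ is
an effective Weil $\Q$-divisor, and the reduced divisor $D$ is the sum of a
collection $\SD=\{D_i\}_{i=1}^s$, $s\ge0$, of reduced and possibly reducible
Cartier divisors. There are at most countably many $\SD$-rational curves
$\ell_i$, each spanning an extremal ray, such that
$$\NE(X)=\NE(X)_{K_X+D+\Gamma\ge0}+\sum_i\R_{\ge0}[\ell_i].$$
They satisfy $0<-(K_X+D+\Gamma).\ell_i\le2n$, and
$-(K_X+D+\Gamma).\ell_i\le1$ unless $\ell_i$ is $\SD$-compact. Hence
$K_X+D+\Gamma$ is nef whenever $(X,D)$ is Mori hyperbolic with respect to
$\SD$.
\end{theorem}

The general ampleness criterion \cite[Theorem 3.4]{LZ} involves two hypotheses.

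\smallskip\noindent
{\bf Abundance($l$).} For log smooth projective pairs $(W,B)$ of dimension $l$,
a nef divisor $K_W+B$ is semi-ample.

\smallskip\noindent
{\bf CY($m$).} Every simply connected projective manifold of dimension $m>0$
with trivial canonical bundle has a rational curve.

\smallskip
They are theorems for $l\le3$ \cite{KeMM} and $m\le2$ \cite{MM}. Abundance in
all dimensions is announced in \cite{OA}, which we do not use. A
{\it $\Q$-torus} is a variety with a finite \'etale cover by an abelian
variety.

\begin{theorem}\label{ample}
Let $(X,D)$ be a log smooth projective pair of dimension $n$, and let $r\ge1$
be an integer such that {\rm Abundance($l$)} holds for $l\le r$. Assume that
$D$ has $n-r+1$ or more components, and that $n-r$ or more of them are ample.
Then one of the following holds.
\begin{itemize}
\item[(1)] $K_X+D$ is ample.
\item[(2)] $(K_X+D).\ell\le0$ for a $\SD$-rational curve or $\SD$-algebraic
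$1$-torus $\ell$.
\item[(3)] There is a smooth $\SD$-compact variety $T$ with $0<\dim T<r$ and
$(K_X+D)_{|T}\sim_{\Q}K_T\sim_{\Q}0$.
\end{itemize}
If also {\rm CY($m$)} holds for $m<r$, then $T$ in {\rm(3)} may be required to
be a $\Q$-torus, and so Brody hyperbolicity of $(X,D)$ implies {\rm(1)}.
\end{theorem}

\section{Proofs of the theorems of Section \ref{statement}}

Both proofs depend on the following count.

\begin{lemma}\label{count}
Let $W$ be a projective variety, $B$ an effective Cartier divisor, and $L$ a
Cartier divisor which is ample on every irreducible component of $B$. Suppose
that $H^1(W,mL-B)=0$ for all $m\gg0$. Then every curve $C$ with $L.C=0$
satisfies $C\not\subseteq B$ and $B.C\le1$.
\end{lemma}

\begin{proof}
The divisor $L$ is ample on the scheme $B$. So $C\not\subseteq B$, and
$Z=B\cap C$ is a finite scheme of length $B.C$. For $m\gg0$ both restrictions
$$H^0(W,mL)\longrightarrow H^0(B,mL)\longrightarrow H^0(Z,mL)$$
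are onto, the first by hypothesis and the second by Serre vanishing on $B$.
Their composite factors through $H^0(C,mL)$. This space has dimension at most
one, since $L.C=0$. Hence $B.C=h^0(Z,mL)\le1$.
\end{proof}

\begin{setup}\label{pfcone}
{\it Proof of Theorems \ref{cone} and \ref{smoothcone}.}
The cone $\NE(X)$ is generated by its extremal rays, and there are only
countably many classes of curves. So it is enough to find a curve with the
stated properties in a given $(K_X+D+\Gamma)$-negative extremal ray $R$.

\smallskip
{\it Choice of the curve.} Let $W$ be a minimal centre such that the image of
$\NE(W)$ in $\NE(X)$ contains $R$, and take $B$ and $\Theta$ as in
\S\ref{adj}. The preimage of $R$ is a nonzero closed face of $\NE(W)$. It thus
contains an extremal ray $\rho$ of $\NE(W)$, which maps onto $R$. By the
minimality of $W$,
\begin{itemize}
\item[$(*)$] for each component $G$ of $B$, no nonzero class of $\NE(G)$ maps
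into $\rho$.
\end{itemize}
As $\rho$ is extremal, $(*)$ and \eqref{split} give $B.\rho\ge0$. So $\rho$ is
$(K_W+\Theta)$-negative by \eqref{adjeq}. Let $\ell$ and $L$ be the rational
curve and the nef divisor which Theorem \ref{classical}(1) attaches to $\rho$.
By $(*)$ and Kleiman's criterion, $L$ is ample on every component of $B$.

\smallskip
{\it The count.} We claim that, for each integer $k\ge1$,
\begin{equation}\label{key}
(K_W+\Theta+kB).\ell<0\quad\Longrightarrow\quad kB.\ell\le1.
\end{equation}
Indeed, on a compact base of $\NE(W)$, the function $-(K_W+\Theta+kB)$ is
positive near the only zero of the non-negative function $L$. So
$mL-(K_W+\Theta+kB)$ is ample for $m\gg0$. Theorem \ref{classical}(2) gives
$H^1(W,mL-kB)=0$, and Lemma \ref{count} applies to the divisor $kB$.

For $k=1$ the premise of \eqref{key} holds by \eqref{adjeq}. Thus
$\ell\not\subseteq B$ and $B.\ell\le1$. So at most one point of the
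normalization of $\ell$ lies over $B$, and $\ell$ is $\SD$-rational.

If $B.\ell=0$, then $\ell$ is $\SD$-compact and
$$-(K_X+D+\Gamma).\ell=-(K_W+\Theta).\ell\le2\dim W\le2n.$$
If $B.\ell=1$, then the premise of \eqref{key} must fail for $k=2$, that is,
$$-(K_X+D+\Gamma).\ell=-(K_W+\Theta+B).\ell\le B.\ell=1.$$
Finally, a Mori hyperbolic pair has no $\SD$-rational curve, and hence no
negative extremal ray. This proves Theorem \ref{cone}.

In the situation of Theorem \ref{smoothcone}, $W$ is smooth and $\Theta=0$. So
Mori's bound $\dim W+1$ replaces $2\dim W$, and all the degrees are integers.
\qed
\end{setup}

\begin{remark}\label{P1}
For singular $W$, the standard proof of the rationality and length of $\ell$ in
Theorem \ref{classical}(1) goes through \cite{Ka}. That assertion is the case
$D=0$ of Theorem \ref{cone}, so every proof must contain it or quote it. We
need it only when $B.\rho=0$, where the boundary plays no role.

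To see this, suppose that $B.\rho>0$ and let $C$ be {\it any} curve with class
in $\rho$. The count did not use rationality, so $B\cap C$ is one reduced point
$p$ and $-(K_X+D+\Gamma).C\le1$. Let $m\gg0$. By the proof of Lemma
\ref{count}, $\OO_C(mL)$ has a nonzero section and is therefore trivial. Also
$H^1(W,mL)=0$, by the argument for \eqref{key} with $k=0$. So
$H^0(W,mL+B)\to H^0(B,mL+B)$ is onto, and $\OO_C(mL+B)\cong\OO_C(p)$ has a
section which does not vanish at $p$. This gives a morphism $C\to\PP^1$ of
degree one, whence $C\cong\PP^1$.
\end{remark}

\begin{setup}\label{pfample}
{\it Proof of Theorems \ref{ample} and \ref{smoothample}.}
By Theorem \ref{smoothcone} we may suppose that $K_X+D$ is nef but not ample.
Let $W$ be a minimal centre on which it is not ample, and $B$ the boundary of
$W$. Then $L=(K_X+D)_{|W}=K_W+B$ is ample on every component of $B$.

The divisor $L$ is semi-ample. For $\dim W\le r$ this is the abundance
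hypothesis. For $\dim W>r$, some ample component $A$ of $D$ does not contain
$W$. Put $\Delta=(1-\delta)B-\frac12A_{|W}$ with $\delta>0$ small and rational.
Then $(W,\Delta)$ is klt and $L-(K_W+\Delta)=\delta B+\frac12A_{|W}$ is ample.
These two conditions make the nef Cartier divisor $L$ semi-ample, by the base
point free theorem \cite[Theorem 3.3]{KM}.

Let $g:W\to Y$ be the morphism with connected fibres onto a normal variety
defined by a multiple of $L$. It is finite on $B$ but not on $W$.

\smallskip
Case (I): $g$ is birational. Then $L$ is big, so $L\sim_{\Q}H+E$ with $H$ ample
and $E\ge0$. Take a small rational $\varepsilon>0$, so that
$(W,\varepsilon E)$ is klt. A curve $C$ contracted by $g$ has $E.C<0$ and
$K_W.C=-B.C\le0$. Thus the face $\NE(W)\cap L^{\perp}$ has a
$(K_W+\varepsilon E)$-negative extremal ray, and Theorem \ref{classical}(1)
gives a rational curve $\ell$ with $L.\ell=0$. For $m\ge2$, the divisor
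$mL-B=K_W+(m-1)L$ is the sum of $K_W$ and a nef and big divisor. So its $H^1$
vanishes by the Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM}. By Lemma
\ref{count}, $\ell$ is $\SD$-rational, and (2) holds.

\smallskip
Case (II): $\dim Y<\dim W$. A general fibre $T$ is smooth, satisfies
$K_T+B_{|T}=L_{|T}\sim_{\Q}0$, and meets $B$ in a finite set. If this set is
not empty, then $T$ is a curve with $\deg K_T<0$. So $T\cong\PP^1$ and $B.T=2$,
and (2) holds.

Otherwise $T$ is $\SD$-compact, and (3) follows once we show $\dim T<r$. We may
assume $r\le n$. Let $S$ be the intersection of $n-r$ ample components of $D$.
It is smooth of dimension $r$. It is connected, because an ample divisor on a
projective manifold of dimension at least two is connected. The $\SD$-compact
variety $T$ meets each ample component and so lies in it. Hence $T\subseteq S$.
But a further component of $D$ cuts $S$ in a nonempty proper subset, so $S$ is
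not $\SD$-compact. Therefore $T\ne S$ and $\dim T<r$.

\smallskip
By the Beauville--Bogomolov theorem \cite{Be}, a variety $T$ as in (3) has a
finite \'etale cover which is the product of an abelian variety and a simply
connected projective manifold $V$ with $K_V\sim0$. If $V$ is a point, $T$ is a
$\Q$-torus. If not, CY($\dim V$) gives a rational curve in $T$, and (2) holds.
A curve as in (2), or a $\SD$-compact $\Q$-torus, yields a non-constant
holomorphic map from $\C$ to an open stratum. This proves Theorem \ref{ample}.

Theorem \ref{smoothample} is the case $r=3$. Indeed, a $\Q$-torus of dimension
one or two is either an abelian variety or a bielliptic surface, and the latter
contains a smooth elliptic curve. \qed
\end{setup}

\section{Appendix: The form of Theorem \ref{classical}}

We include two routine deductions, so that Theorem \ref{classical} can be
checked against the cited statements. Fix an ample divisor $H$ on $W$.

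\smallskip
{\it The divisor $L$.} Let $(W,\Theta)$ be klt, and choose $\delta>0$ such that
$K_W+\Theta+\delta H$ is negative on $\rho$. By
\cite[Theorem 1.24 or 3.7]{KM}, $\NE(W)$ is the sum of
$\NE(W)_{K_W+\Theta+\delta H\ge0}$ and finitely many rays. Omitting $\rho$ from
this sum leaves a closed convex cone $P$ with $\NE(W)=P+\rho$. As $\rho$ is
extremal, $P\cap\R[\ell]=\{0\}$. So the image of $P\cap\{H=1\}$ in
$N_1(W)/\R[\ell]$ is a compact convex set avoiding the origin, and some
rational linear form is positive on it. A multiple of this form is the class of
the required Cartier divisor $L$.

\smallskip
{\it From klt to dlt.} Let $(W,\Theta)$ be dlt. By
\cite[Proposition 2.43]{KM}, for all small rational $\varepsilon>0$ there is a
klt pair $(W,\Theta_\varepsilon)$ with
$K_W+\Theta_\varepsilon\equiv K_W+\Theta+\varepsilon H$. Ampleness and
negativity on $\rho$ are open conditions. Hence the vanishing holds, $L$
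exists, and $\rho$ contains classes of rational curves. Let $\ell$ be one of
these curves of least $H$-degree. Since their classes are proportional,
$-(K_W+\Theta_\varepsilon).\ell\le2\dim W$ for all small $\varepsilon$. Now let
$\varepsilon\to0$.

\begin{thebibliography}{99}

\bibitem{AW}
M.~Andreatta and J.~A.~Wi\'sniewski,
A note on nonvanishing and applications,
Duke Math.\ J.\ \textbf{72} (1993), 739--755.

\bibitem{Be}
A.~Beauville,
Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle,
J.\ Differential Geom.\ \textbf{18} (1983), 755--782.

\bibitem{CT}
J.-C.~Chen and H.-H.~Tseng,
On rational curves relative to a divisor,
arXiv:\textbf{2611.05809}.

\bibitem{Fu}
O.~Fujino,
Cone theorem and Mori hyperbolicity,
arXiv:\textbf{2102.11986}.

\bibitem{FH}
O.~Fujino and K.~Hashizume,
Existence of log canonical modifications and its applications,
arXiv:\textbf{2103.01417}.

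\bibitem{Ka}
Y.~Kawamata,
On the length of an extremal rational curve,
Invent.\ Math.\ \textbf{105} (1991), 609--611.

\bibitem{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki,
Introduction to the minimal model problem,
Adv.\ Stud.\ Pure Math.\ \textbf{10}, North-Holland, 1987, 283--360.

\bibitem{KeMM}
S.~Keel, K.~Matsuki and J.~McKernan,
Log abundance theorem for threefolds,
Duke Math.\ J.\ \textbf{75} (1994), 99--119;
corrections, ibid.\ \textbf{122} (2004), 625--630.

\bibitem{Ko92}
J.~Koll\'ar et al.,
Flips and abundance for algebraic threefolds,
Ast\'erisque \textbf{211} (1992).

\bibitem{Ko13}
J.~Koll\'ar,
Singularities of the minimal model program,
Cambridge Tracts in Math.\ \textbf{200}, Cambridge Univ.\ Press, 2013.

\bibitem{KM}
J.~Koll\'ar and S.~Mori,
Birational geometry of algebraic varieties,
Cambridge Tracts in Math.\ \textbf{134}, Cambridge Univ.\ Press, 1998.

\bibitem{LZ}
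S.~S.~Y.~Lu and D.-Q.~Zhang,
Positivity criteria for log canonical divisors and hyperbolicity,
arXiv:\textbf{1207.7346}.

\bibitem{MP}
M.~McQuillan and G.~Pacienza,
Remarks about bubbles,
arXiv:\textbf{1211.0203}.

\bibitem{Mo}
S.~Mori,
Threefolds whose canonical bundles are not numerically effective,
Ann.\ of Math.\ \textbf{116} (1982), 133--176.

\bibitem{MM}
S.~Mori and S.~Mukai,
The uniruledness of the moduli space of curves of genus 11,
Lecture Notes in Math.\ \textbf{1016}, Springer, 1983, 334--353.

\bibitem{OA}
OpenAI,
Log abundance in characteristic zero,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sv}
R.~Svaldi,
Hyperbolicity for log canonical pairs and the cone theorem,
arXiv:\textbf{1410.2529}.

\end{thebibliography}
\end{document}
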